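# A dimensional curvature bound in the ε-regularity theorem for collapsed Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naber and Zhang proved that an Einstein ball close to a ball in $\mathbb R^{k-\ell}\times Z^\ell$, $\ell\le3$, has bounded curvature if its fibered fundamental group has maximal rank. Their bound depends on $Z$ and degenerates when $Z$ collapses. We prove a bound that depends only on the dimension. The main step is a curvature estimate, with no volume hypothesis, for Einstein manifolds with a simply connected nilpotent symmetry group of cohomogeneity three. It also shows that a complete Ricci-flat $n$-manifold with a proper isometric $\mathbb R^{n-3}$-action is flat.

## 1. Introduction

### Earlier results

Let $B_2(p)$ be a relatively compact ball in an $n$-manifold with $\mathrm{Ric}\ge-(n-1)$, and put
$$\Gamma_\delta(p)=\mathrm{Image}\,[\pi_1(B_\delta(p))\to\pi_1(B_2(p))].$$
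By Kapovitch and Wilking [KW], for $\delta\le\delta(n)$ this group has a nilpotent subgroup of index at most $w(n)$ and class at most $n$. Its *rank* is its Hirsch length.

**Theorem** (Naber–Zhang [NZ, Theorem 1.1], Einstein case). *Let $(Z,z)$ be a Ricci limit space of dimension $\ell\le3$. There are $\delta$ and $C$, both depending on $n$ and on $B_1(z)$, with the following property. If $M^n$ is Einstein with $|\mathrm{Ric}|\le n-1$, the ball $B_2(p)$ is $\delta$-close to $B_2(0,z)\subset\mathbb R^{k-\ell}\times Z$, and $\operatorname{rank}\Gamma_\delta(p)=n-k$, then $|\mathrm{Rm}|\le C$ on $B_1(p)$.*

Naber and Zhang point out the dependence of $C$ on $Z$. It arises because they apply the noncollapsed theory of [CN] to a local cover whose volume bound depends on $Z$.

Later work developed smoothing, regularity and fibration theorems under maximal rank or bounded covering geometry [HW, JKX, R, W]. These results also depend on a covering volume or a regularity scale. As far as I know, the dependence of $C$ on $Z$ has not been removed. In dimension four, Cheeger and Tian [CT] obtained curvature bounds without volume hypotheses from the Chern–Gauss–Bonnet formula. Their theorem fails in higher dimensions [GJ].

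### New results

A set is *$r$-separated* if its points have mutual distances at least $r$. Gromov–Hausdorff distances are pointed.

**Theorem A.** *There is a constant $C(n)$, and for each $v>0$ there is $\delta=\delta(n,v)>0$, with the following property. Let $M^n$ be Einstein with $|\mathrm{Ric}|\le n-1$, and let $B_2(p)$ be relatively compact. Let $0\le\ell\le k\le n$ with $\ell\le3$, and let $(Z,z)$ be any pointed metric space. Suppose that*

1. *$d_{GH}(B_2(p),B_2(0,z))<\delta$, where $(0,z)\in\mathbb R^{k-\ell}\times Z$;*
2. *for each $r\in[\delta,1]$, the ball $B_1(z)$ contains an $r$-separated set of at least $vr^{-\ell}$ points;*
3. *$\operatorname{rank}\Gamma_\delta(p)\ge n-k$.*

*Then*
$$\sup_{B_{3/2}(p)}|\mathrm{Rm}|\le C(n).$$
*In particular, the conjugate radius on $B_1(p)$ is at least $c(n)>0$.*

A Ricci limit space of dimension $\ell$ satisfies (2) for some $v>0$, by rectifiability [CC]. So Theorem A contains the theorem above, with a curvature bound independent of both $Z$ and $v$.

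Call $\Phi:P\to\mathbb R^j$ a *submetry on $B_R(p)$* if $\Phi(B_r(q))=B_r(\Phi(q))$ whenever $d(p,q)+r\le R$. The case $j=0$ is allowed and imposes no condition.

**Theorem B.** *Let $P^n$ be Einstein with $|\mathrm{Ric}|\le n-1$, and let $B_1(p)$ be relatively compact. Let a simply connected nilpotent Lie group $N$ act properly and isometrically on $P$. Let $\Phi:P\to\mathbb R^j$ be $N$-invariant and a submetry on $B_1(p)$. If $j+\dim N\ge n-3$, then $|\mathrm{Rm}|(p)\le C(n)$.*

Taking $j=0$ and rescaling gives the following.

**Corollary C.** *A complete Ricci-flat $n$-manifold is flat if a simply connected nilpotent Lie group of dimension $n-3$ acts on it properly and isometrically.*

For $n=4$ and $N=\mathbb R$, Theorem B follows from [CT] after dividing by a very fine lattice. Anderson [A] proved a Lorentzian analogue in that dimension. Cucinotta, Magnabosco and Semola [CMS] proved that if $M^n$ is complete, $\mathrm{Ric}\ge0$ and $\mathbb Z^{n-2}\subset\pi_1M$, then the universal cover splits off $\mathbb R^{n-2}$. As they note, splitting fails at rank $n-3$, which is the rank in Corollary C.

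**Sharpness and scope.** Products with the Eguchi–Hanson metric show that $3$ cannot be replaced by $4$ in any of these statements. The constant $\delta$ must depend on $v$. Indeed, a scaled-down Taub–NUT metric is close to $\mathbb R^3\times Z$ for a tiny circle $Z$, and (3) is vacuous with $k=n=4$. We treat only Einstein metrics, and do not improve the harmonic radius estimate of [NZ] under a bare Ricci bound.

**Idea of the proof.** The quotient $P/N$ is essentially a 3-manifold, which may collapse further. We pass to covers until its collapsing fibers die in rational homology. Linking numbers then exclude torus fibers. For a circle fiber, we span it by a level surface of a harmonic function. The Einstein equation forces this surface to be a thin tube everywhere, which is impossible because it has an odd number of boundary circles.

## 2. Tools

Manifolds are connected and without boundary, but need not be complete. We assume $n\ge4$, since otherwise the Ricci tensor determines the curvature. We pass to subsequences without comment, and write $r^{-1}P$ for $P$ with distances divided by $r$.

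We use Bishop–Gromov comparison, the Cheng–Yau gradient estimate, equivariant Gromov–Hausdorff convergence [FY], and the following results.

**(CC)** From [CC] we use cutoff functions with bounded Laplacian, the splitting theorem for limit spaces, and harmonic splitting maps. We also use that tangent cones of noncollapsed limits are metric cones, and that collapsed limits have $\mathcal H^n=0$. Since lines lift under submetries, a submetry onto $\mathbb R^j$ from a limit with $\mathrm{Ric}\ge-o(1)$ is the projection of a product.

**(CN)** [CN, Theorem 6.1.] Suppose $n$-manifolds with bounded Ricci curvature converge without collapse, and a tangent cone at a limit point splits off $\mathbb R^{n-3}$. Then the harmonic radii near that point are bounded below. If all derivatives of Ric are bounded, the convergence there is smooth.

**(F)** [F; CFG, §2.] Suppose compact balls $\bar B_r(x_i)$ with uniformly bounded curvature and curvature derivatives converge to $\bar B_r(x)$. Then $B_r(x)$ is locally an Alexandrov space of some dimension $d$, and an open dense subset of it is a smooth Riemannian manifold. Over a small ball $D$ in this subset there are fiber bundles $f_i:U_i\to D$ realizing the convergence. They are $o(1)$-almost Riemannian submersions with $|\nabla df_i|$ uniformly bounded. Their fibers are connected infranilmanifolds of intrinsic diameter $o(1)$.

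In a compact subset of a $d$-dimensional local Alexandrov space, $\eta$-separated sets have $O(\eta^{-d})$ points.

### Nilpotent groups

A connected nilpotent Lie group $G$ has a unique maximal compact subgroup $T_G$. It is a central torus, and $G/T_G$ is simply connected. Put $h(G)=\dim G/T_G$. Orbits of proper $G$-actions have dimension at least $h(G)$. If $G'\subset G$ is closed and connected, then $h(G')\le h(G)$, with equality only if $G/G'$ is compact.

A closed group of isometries $H$ has a *$\delta$-flag of length $m$ at $q$* if there are closed subgroups $H\supset H_1\supset\dots\supset H_m$ and continuous homomorphisms $\chi_a:H_a\to\mathbb R$ such that

- $H_{a+1}\subset\ker\chi_a$ for $a<m$;
- each $\chi_a$ is nonzero on some element that moves $q$ by at most $\delta$.

A connected nilpotent $G$ has $\delta$-flags of length $h(G)$ for all $\delta$ and $q$.

**Lemma 1.** *Suppose $H$ has a $\delta$-flag of length $m$ at $q$, that $\delta\le r\le R$, and that $\bar B_r(q)$ is compact. Then $Hq\cap\bar B_R(q)$ contains an $r$-separated set of at least $c(m)(R/r)^m$ points.*

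*Proof.* Let $g_a$ maximize $|\chi_a|$ on the compact set $\{g\in H_a:d(q,gq)\le r\}$. The maximum is positive. The elements
$$g_1^{2k_1}\cdots g_m^{2k_m},\qquad 0\le k_a<R/(2mr),$$
move $q$ by at most $R$. If the exponents of two of them, $g$ and $g'$, first differ at the index $a$, then $g^{-1}g'\in H_a$ and $|\chi_a(g^{-1}g')|\ge2|\chi_a(g_a)|$. Hence $d(gq,g'q)>r$. ∎

We say that $H$ has *growth $m$* if this conclusion holds at every $q$ with no lower restriction on $r$. Growth is scale invariant and passes to equivariant limits.

The next two lemmas are variants of arguments in [NZ, §5]; for the first, see also [PY].

**Lemma 2.** *Let $(W_i,H_i,q_i)\to(W,G,q)$ equivariantly, where closed balls of any fixed radius about $q_i$ are compact for large $i$. Suppose $G$ is a nilpotent Lie group and $H_i$ has a $\delta_i$-flag of length $m$ at $q_i$, with $\delta_i\to0$. Then $h(G_0)\ge m$.*

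*Proof.* Let $A_a$ and $A_a'$ be the limits of the groups $H_a$ and $\ker\chi_a$ of the flags. Then $A_{a+1}\subset A_a'\lhd A_a$.

Take $g\in H_a$ with $\chi_a(g)\ne0$ that moves $q_i$ by at most $\delta_i$. Since $\chi_a$ is bounded on compact sets, the points $g^kq_i$ project to a $\delta_i$-chain in $W_i/\ker\chi_a$ that leaves every fixed ball. Hence the orbit $A_a[q]\subset W/A_a'$ has an unbounded connected component through $[q]$. This component is the orbit of $(A_a)_0$.

So $(A_a')_0$ is not cocompact in $(A_a)_0$, and $h((A_a)_0)\ge h((A_a')_0)+1$. Combine these inequalities for $a=1,\dots,m$. ∎

**Lemma 3.** *Let $W_i$ be $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$, or quotients of such by free proper isometric actions. Let $g_i$ be isometries with $d(q_i,g_iq_i)\to0$. Suppose $q_i$ is joined to $q_i'$ by a path of bounded length along which closed balls of a fixed radius $s$ are compact. Then $d(q_i',g_i^{k_i}q_i')\to0$ for some $k_i\ge1$.*

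*Proof.* After subdividing the path, we may assume $d(q_i,q_i')\le s/8$. For suitable $K_i\to\infty$, the points $g_i^kq_i'$ with $0\le k\le K_i$ lie in $B_{s/4}(q_i)$. By Bishop–Gromov, two of them are $o(1)$-close. ∎

**Lemma 4.** *Let $\mathfrak g$ be a nilpotent Lie algebra of Killing fields. At a point $z$ where $V=\{K(z):K\in\mathfrak g\}$ has maximal dimension, the evaluation map $\mathfrak g\to V$ is injective.*

*Proof.* Suppose $K(z)=0$. Then $\operatorname{ad}K$ is skew for the inner product on 1-jets at $z$. It is also nilpotent, so it vanishes. Thus $\nabla K(z)$ kills $V$.

Near $z$, the values of $\mathfrak g$ form a subbundle of which $K$ is a section. So the image of $\nabla K(z)$ lies in $V$. Since $\nabla K(z)$ is skew, it is zero, and hence $K=0$. ∎

### A Dirichlet problem

**Lemma 5.** *Let $\mathrm{Ric}\ge-(n-1)$, let $H$ be a group of isometries, and let $E$ be a nonempty closed $H$-invariant set. Put $\Omega=\{d(\cdot,E)>\tau\}$, where $0<\tau\le1$, and assume that closed 2-balls centered in $\bar\Omega$ are compact. Let $\beta:\bar\Omega\to[0,1]$ be $H$-invariant and $\Lambda$-Lipschitz. Then there is an $H$-invariant harmonic function $b:\Omega\to[0,1]$ such that*
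$$|b(q)-\beta(q_0)|\le3\Lambda\kappa+4n\,d(q,q_0)/\kappa$$
*for all $q\in\Omega$, $q_0\in\partial\Omega$ and $0<\kappa\le\tau/2$.*

*Proof.* Let $b$ be the supremum of the subharmonic functions that are at most $1$ and have upper boundary limits at most $\beta$. This Perron solution is harmonic and invariant.

Let $z$ lie at distance $\kappa$ from $q_0$ on a shortest geodesic to $E$. Then $d_z=d(z,\cdot)\ge\kappa$ on $\bar\Omega$. By Laplacian comparison,
$$w=\min\{1,\ 2(1-(\kappa/d_z)^{2n})\}$$
is superharmonic on $\Omega$. It equals $1$ where $d_z\ge2\kappa$, and $0\le w\le4n\,d(\cdot,q_0)/\kappa$. The functions $\beta(q_0)\pm(3\Lambda\kappa+w)$ are therefore barriers. ∎

## 3. Level sets of invariant harmonic functions

A sequence $(P_i^n,p_i)$ is *admissible* if, for every $R$ and $k\ge0$, the ball $\bar B_R(p_i)$ is compact for large $i$ and
$$\sup_{B_R(p_i)}|\nabla^k\mathrm{Ric}|\to0.$$
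It is *collapsed* if $\operatorname{vol}B_1(p_i)\to0$, and *noncollapsed* if these volumes are bounded below. Admissibility is preserved by bounded changes of base point and by magnification.

The next lemma is the cone-splitting argument of [NZ].

**Lemma 6.** *Let $w$ be a point in a noncollapsed limit of $n$-manifolds with bounded Ricci curvature. Suppose a group of isometries has growth $m$ at small scales at $w$, and preserves a map to $\mathbb R^j$ that is a submetry near $w$. If $j+m\ge n-3$, then the harmonic radii near $w$ are bounded below.*

*In particular, a noncollapsed admissible sequence with groups of growth $n-3$ subconverges smoothly to a complete Ricci-flat manifold.*

*Proof.* A tangent cone at $w$ has the form $\mathbb R^j\times\mathbb R^a\times C$, where $C$ is a cone without lines, and the limit submetry is the first projection. A cone with two vertices contains a line, so every isometry of $C$ fixes its vertex. The limit orbit of the base point therefore lies in $\{0\}\times\mathbb R^a\times\{\text{vertex}\}$. Growth gives $a\ge m$, and (CN) applies. ∎

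Define the volume scale
$$\rho(q)=\sup\{r\le1:\operatorname{vol}B_r(q)\ge\tfrac12\omega_nr^n\}.$$
In a collapsed admissible sequence, $\rho\to0$ uniformly on bounded sets. Suppose also that there are groups of growth $n-3$ and that $d(p_i,q_i)$ is bounded. By Lemma 6, $(\rho(q_i)^{-1}P_i,q_i)$ then subconverges smoothly. The unit ball of the limit has volume $\omega_n/2$, so the limit is not $\mathbb R^n$.

The following is a one-function version of the slicing theorem of [CN]. Slicing is also combined with a group action in [CMS].

**Proposition 7.** *Let $(P_i,p_i)$ be a collapsed admissible sequence with groups $H_i$ of growth $n-3$. Fix $s\in(0,1]$, and let $b_i:H_iB_{10s}(p_i)\to[0,1]$ be harmonic and $H_i$-invariant. There are sets $\mathcal E_i\subset[0,1]$, containing the critical values and of measure $o(1)$, with the following property.*

*Let $q_i\in B_s(p_i)$ with $t_i=b_i(q_i)\notin\mathcal E_i$. In the metric of $\rho(q_i)^{-1}P_i$, put $u_i=(b_i-t_i)/|\nabla b_i(q_i)|$. Then $|\nabla u_i|\to1$ and $\nabla^2u_i\to0$, uniformly on every fixed ball about $q_i$.*

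*Proof. Step 1: choice of levels.* Let $\mu_i$ be the measure with density $|\nabla^2b_i|^2/|\nabla b_i|$ on $\{\nabla b_i\ne0\}$. For $w=(|\nabla b_i|^2+\kappa)^{1/2}$ and large $i$, the Bochner formula and the refined Kato inequality give
$$\Delta w\ge\frac{|\nabla^2b_i|^2}{nw}-w.$$
Integrate against a cutoff function, use the gradient estimate, and let $\kappa\to0$. This gives
$$\mu_i(B_{4s}(p_i))\le C(n,s)\operatorname{vol}B_{10s}(p_i)=:\epsilon_i^2\to0.$$

Apply the weak $L^1$ maximal inequality to the push-forward of $\mu_i|_{B_{4s}(p_i)}$ by $b_i$. For $t$ outside a set $\mathcal E_i$ of measure $O(\epsilon_i)$, we get
$$\mu_i\big(B_{4s}(p_i)\cap\{|b_i-t|\le a\}\big)\le\epsilon_ia\qquad\text{for all }a>0.$$
By Sard's theorem we may add the critical values to $\mathcal E_i$. Call a point *good* if its value is not in $\mathcal E_i$.

Let $q\in B_{3s}(p_i)$ be good and $r\le s/4$. The ball $B_r(q)$ has at least $c(s/r)^{n-3}$ disjoint $H_i$-translates in $B_{4s}(p_i)$. Therefore
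$$\mu_i(B_r(q))\le C\epsilon_i\,r^{n-3}\sup_{B_r(q)}|b_i-b_i(q)|.\tag{3.1}$$
This inequality is invariant under rescaling the metric or the function.

*Step 2: compactness.* For good $q\in B_{3s}(p_i)$, let $\lambda(q)$ be the largest $r\le s$ such that $|\nabla b_i|\le2|\nabla b_i(q)|$ on $B_r(q)$.

Suppose that $q_i\in B_{2s}(p_i)$ are good, that $r_i\to0$, and that $(r_i^{-1}P_i,q_i)$ converges smoothly. Suppose also that, for each $A$, the ratio $\lambda/r_i$ is uniformly bounded below on the level set of $q_i$ inside $B_{Ar_i}(q_i)$. We claim that the conclusion of the proposition holds at scale $r_i$.

Work in a fixed ball of the rescaled metric, and put $Q_i=|u_i|+|\nabla u_i|$.

- Near a zero $q'$ of $u_i$, the bound on $\lambda$ and interior estimates give $|\nabla^2u_i|\le C|\nabla u_i(q')|$. So $Q_i$ is comparable to $|\nabla u_i(q')|$ on a ball of fixed radius $c'$ about $q'$.
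- At a point at distance at least $c'/2$ from the zero set, the Harnack and gradient estimates show that $Q_i$ varies by a bounded factor on the ball of radius $c'/4$.

Since $Q_i(q_i)=1$, a chain of such balls shows that $Q_i$ is locally uniformly bounded. Hence $u_i$ subconverges smoothly. By (3.1), $\nabla^2u_i\to0$ in $L^2_{\rm loc}$. This proves the claim.

*Step 3: $\lambda\ge c\rho$ at good points of $B_{3s/2}(p_i)$ for large $i$.* Otherwise $\lambda(q_i)/\rho(q_i)\to0$ for some such points. Choose $A_i\to\infty$ with $A_i\lambda(q_i)/\rho(q_i)\to0$.

Point-picking on the level set of $q_i$ gives $q_i'$ within $2A_i\lambda(q_i)$ of $q_i$, with $r_i=\lambda(q_i')\le\lambda(q_i)$, such that $\lambda\ge r_i/2$ on that level set inside $B_{A_ir_i}(q_i')$. Since $(\rho(q_i)^{-1}P_i,q_i)$ converges smoothly, $(r_i^{-1}P_i,q_i')\to\mathbb R^n$. Step 2 gives $|\nabla b_i|/|\nabla b_i(q_i')|\to1$ on $B_{2r_i}(q_i')$. This contradicts the definition of $r_i$.

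Finally, let $q_i$ be as in the statement. By smooth convergence, $\rho/\rho(q_i)$ is bounded below on each $B_{A\rho(q_i)}(q_i)$. By Step 3, Step 2 applies with $r_i=\rho(q_i)$. ∎

The flatness assertion below is closely related to the splitting theorem of [CMS].

**Proposition 8.** *Let $M^n=\mathbb R\times M'$ be complete and Ricci-flat. Let $G\subset\mathrm{Isom}(M')$ be closed, connected and nilpotent, with $h(G)\ge n-3$. Then $M$ is flat. If $M\ne\mathbb R^n$, every Killing field of $G$ is parallel.*

*Proof.* Write $M'=\mathbb R^{a-1}\times W$, where $W$ contains no line. Isometries of $M'$ respect this product. Let $L$ be the closure of the image of $G$ in $\mathrm{Isom}(W)$. Since $G$ acts properly on $\mathbb R^{a-1}\times L/T_L$,
$$a-1+h(L)\ge n-3.\tag{3.2}$$

Suppose $h(L)>0$. Choose a surjective homomorphism $\chi:L\to\mathbb R$ and a one-parameter subgroup $g_t$ with $\chi(g_t)=t$. By (3.2), the group $H=\mathbb R^a\times\ker\chi$ has growth $n-3$ on $M$. The sequence $P_i=i^{-1}M$, based at a fixed point $p$, is collapsed. Otherwise Lemma 6 would make $M$ flat with Euclidean volume growth, and $W$ would be a point.

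On $P_i$ put $\phi=d(Hp,\cdot)$. Apply Lemma 5 with $E=\{\phi=0\}\cup\{\phi\ge1\}$, $\tau=1/10$ and $\beta=\phi$. Extend the resulting function $b_i$ continuously by $\phi$.

Along the path $g_tp$, the function $\phi$ is unbounded. So $b_i$ takes every value in $[1/4,3/4]$ on this path. By Lemma 5 it does so at points of $\Omega$ whose distance from $\partial\Omega$ is uniformly bounded below. Translate these points into $B_1(p)$ by $H$, and cover them by boundedly many small balls.

Proposition 7 now gives good points $q_i\in(\mathbb R^a\times L)p$. Moving $q_i$ back to $p$ identifies $\rho(q_i)^{-1}P_i$ with a fixed multiple of $M$. In the limit we obtain an $\mathbb R^a$-invariant function on $M$ with nonzero parallel gradient. Then $W$ contains a line, a contradiction.

Thus $L$ is compact, and $\dim W\le2$ by (3.2). So $M$ is flat.

If $M\ne\mathbb R^n$, then $W$ is a circle, a torus, a Klein bottle or a Möbius band, and all its Killing fields are parallel. It remains to consider the image $\mathfrak g$ of $\mathrm{Lie}(G)$ in the Killing algebra of $\mathbb R^{a-1}$, where $a-1\le n-2$.

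Suppose $K(x)=Ax+v$ lies in $\mathfrak g$ and $A\ne0$. Choose the origin so that $Av=0$. The semisimple part of $\operatorname{ad}K$ is then $\operatorname{ad}(Ax)$. It vanishes on $\mathfrak g$, because $\mathfrak g$ is nilpotent. So $G$ preserves $\ker A$, and it acts properly there because $L$ is compact. But $\dim\ker A\le n-4<h(G)$, a contradiction. ∎

## 4. Propagation of curvature bounds

A *bundle sequence* is an admissible sequence $(P_i,p_i)$ with proper isometric actions of simply connected nilpotent groups $N_i$ of dimension $n-3$. These actions are free and have growth $n-3$. So $\pi:P_i\to X_i=P_i/N_i$ is a Riemannian submersion onto a 3-manifold. Put $x_i=\pi(p_i)$. We identify invariant functions on $P_i$ with functions on $X_i$, and "harmonic" always means harmonic on $P_i$.

For a left-invariant metric on $N_i$, the Lie exponential map is a volume-preserving diffeomorphism sending the Euclidean $R$-ball into the metric $R$-ball. By Fubini's theorem,
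$$\operatorname{vol}B_{2R}(p_i)\ge\omega_{n-3}R^{n-3}\operatorname{vol}B_R(x_i).\tag{4.1}$$

Let $\theta=\sup|\nabla K|/|K|$, where $K$ ranges over the nonzero Killing fields of $N_i$. If $\theta$ and all $\nabla^k\mathrm{Rm}_{P_i}$ are bounded, then all $\nabla^k\mathrm{Rm}_{X_i}$ are bounded. If the former tend to zero, so do the latter. This follows from O'Neill's formula and the identity $\nabla^2K=\mathrm{Rm}*K$.

**Lemma 9.** *In Proposition 7, suppose that $(P_i,p_i)$ is a bundle sequence, $H_i=N_i$, and $X_i$ is orientable. Let $\iota_i$ be the injectivity radius of $X_i$ at $\pi(q_i)$. Then $(\iota_i^{-1}X_i,\pi(q_i))$ subconverges smoothly to $\mathbb R\times S$, where $S$ is a flat cylinder or a flat torus. After affine normalization, $b_i$ converges in $C^1$ to the first coordinate.*

*Proof.* At scale $\rho(q_i)$, the limit of $P_i$ is $M=\mathbb R\times M'\ne\mathbb R^n$. The limit of $N_i$ is nilpotent and preserves the first coordinate. By Lemma 2 and Proposition 8, $M$ is flat and the Killing fields of the limit group are parallel.

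Killing fields of $N_i$ with unit 1-jet at $q_i$ subconverge to nonzero such fields. Hence $\theta\to0$ locally uniformly at this scale, and the curvature of $X_i$ tends to zero with all derivatives.

If $\iota_i/\rho(q_i)\to\infty$, the rescaled $X_i$ converge to $\mathbb R^3$. By (4.1), $M$ then has Euclidean volume growth, so $M=\mathbb R^n$, which is false. Thus $\iota_i\le C\rho(q_i)$.

At scale $\iota_i$, the limit of $X_i$ is therefore complete, flat and orientable, with injectivity radius $1$. The normalized $b_i$ converge to a function with parallel unit gradient. The conclusion follows. ∎

Given a bundle sequence, we may replace $X_i$ by the universal cover of a connected open set containing $B_{R_i}(x_i)$, where $R_i\to\infty$, and pull back $P_i$. A sequence obtained by finitely many such steps and passages to subsequences is called *derived*. It is again a bundle sequence. Its balls of fixed radius map onto the original ones by local isometries.

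**Proposition 10.** *Let $(P_i,p_i)$ be a bundle sequence with $\sup d(x_i,\cdot)\to\infty$. Suppose $|\mathrm{Rm}|$ is uniformly bounded on $B_{r_0}(p_i)$ for some $r_0>0$. Then some derived sequence is noncollapsed, and hence subconverges smoothly.*

*Proof.*

**Step 1: a region of bounded curvature in $X_i$.** Pull back the metrics near $p_i$ by the exponential map. In harmonic coordinates they subconverge smoothly. The Killing algebras of the $N_i$ subconverge to a nilpotent Killing algebra of dimension $n-3$.

By Lemma 4, $\theta$ is uniformly bounded on some ball of fixed radius. After moving the base points, we may assume that $X_i$ has uniformly bounded curvature and curvature derivatives on $B_{r_1}(x_i)$. The same holds for every derived sequence.

**Step 2: a maximal derived sequence.** Consider the derived sequences for which $X_i$ is simply connected and $(X_i,x_i)$ converges to some $(Y,x)$. Choose one for which $d=\dim B_{r_1}(x)$ is maximal. We assume that it is collapsed and derive a contradiction.

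By (4.1), $d\ne3$. Since $Y$ is unbounded, $d\ne0$. By (F) there are a small convex ball $D=B_{10\epsilon}(y)\subset B_{r_1/2}(x)$, with $\epsilon<1/10$, and fibrations $f_i:U_i\to D$. Choose $y_i\in F_i=f_i^{-1}(y)$. As $X_i$ is orientable, $F_i$ is a torus if $d=1$ and a circle if $d=2$.

We claim that, for some fixed $R>1$ and along a subsequence,
$$H_1(F_i;\mathbb Q)\to H_1(B_R(y_i);\mathbb Q)\quad\text{is zero.}\tag{4.2}$$

Otherwise this map is nonzero for some radii $R_i\to\infty$. The fundamental group of each fiber is generated by loops of length $o(1)$. So through every point of $U_i$ there is such a loop that is nonzero in $H_1(B_{R_i}(y_i);\mathbb Q)$. On the universal cover of $B_{R_i}(y_i)$, the deck group thus has an $o(1)$-flag of length one at every lift of such a point.

Fix a small $\eta$. Lift an $\eta$-separated set of $c\eta^{-d}$ points of $U_i$, and apply Lemma 1 at each of them with radius $r_1/4$. We obtain an $\eta$-separated set of $c'\eta^{-d-1}$ points within $4r_1/5$ of the lifted base point. This contradicts the maximality of $d$, and proves (4.2).

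**Step 3: short loops do not link.** Let $c_i\subset F_i$ be a simple closed curve. Since $X_i$ is simply connected, linking with $c_i$ defines a class in $H^1(X_i\setminus c_i;\mathbb Z)$. It may be computed with any rational 2-chain bounded by $c_i$. By (4.2), it vanishes on loops outside $B_R(y_i)$. We claim:

> **(L)** Suppose $w_i$ is joined to the complement of $B_{R+1}(y_i)$ by a path of bounded length avoiding $B_{\epsilon/4}(y_i)$. Then loops at $w_i$ of length $o(1)$ have linking number zero with $c_i$ for large $i$.

If not, apply Lemma 3 on the infinite cyclic cover of $X_i\setminus c_i$ defined by linking. It produces a loop of length $o(1)$ with nonzero linking number at the far end of the path. This loop lies outside $B_R(y_i)$, which is impossible.

Fix minimizing geodesics $\gamma_i$ from $y_i$ of length $R+2$.

**Step 4: $d\ne1$.** Suppose $d=1$. The fiber $F_i^+$ through $\gamma_i(\epsilon)$ is a parallel copy of the torus $F_i$, and its homology is generated by short loops. By (L), every simple closed curve $c\subset F_i$ has linking number zero with every curve in $F_i^+$. But if $c,c'\subset F_i$ meet transversally once, their push-offs to $F_i^+$ satisfy the Seifert identity
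$$\mathrm{lk}(c,c'^+)-\mathrm{lk}(c',c^+)=\pm1.$$
This is a contradiction. From now on $d=2$ and $c_i=F_i$.

**Step 5: a uniformly Lipschitz angle function.** Put
$$V_i=f_i^{-1}(B_{3\epsilon}(y)),\qquad T_i=\partial V_i.$$
Then $V_i$ is a solid torus with core $F_i$. We construct maps $\beta_i:\{d(y_i,\cdot)\ge\epsilon\}\to\mathbb R/\mathbb Z$ such that

- $\beta_i$ is locally Lipschitz with $|d\beta_i|\le\Lambda$, independently of $i$;
- $\beta_i=0$ outside $B_{R+3}(y_i)$;
- on $T_i$, the map $\beta_i$ has degree $0$ on a fiber and degree $\pm1$ on a meridian.

Let $\alpha_i:X_i\setminus F_i\to\mathbb R/\mathbb Z$ represent the linking class. It has a real lift outside $\bar B_R(y_i)$. Using a cutoff, we may assume $\alpha_i=0$ outside $B_{R+1}(y_i)$.

Statement (L) applies to all points $w$ with $\epsilon/2\le d(y_i,w)\le R+5$. Indeed, from $w$ we can move toward $y_i$ until the distance is $\epsilon/2$, go around $F_i$ inside $U_i$, and leave along $\gamma_i$. Hence there is a fixed $s<\epsilon/100$ such that, for large $i$, the map $\alpha_i$ has a real lift on $B_{20s}(w)$ for every such $w$.

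Choose a finite $s$-dense set $\{z_a\}$ in $\{\epsilon\le d(y,\cdot)\le R+4\}\subset Y$, and points $z_a^i\to z_a$. Let $\alpha_a^i$ be a real lift of $\alpha_i$ on $B_{20s}(z_a^i)$, chosen to be zero if $d(y,z_a)\ge R+2$. When $d(z_a,z_b)<5s$, the difference
$$n_{ab}^i=\alpha_a^i-\alpha_b^i$$
is a constant integer on $B_{10s}(z_a^i)\cup B_{10s}(z_b^i)$. These integers form a cocycle on a finite complex that does not depend on $i$. Fix one large index $i_0$ and put $n_{ab}=n_{ab}^{i_0}$.

Let $\psi_b^i$ be a uniformly Lipschitz partition of unity on $\{\epsilon\le d(y_i,\cdot)\le R+4\}$, subordinate to the balls $B_{2s}(z_b^i)$. On $B_{2s}(z_a^i)$ set
$$\beta_i=\sum_bn_{ab}\psi_b^i\pmod1.$$
By the cocycle identity this is well defined. It is uniformly Lipschitz and vanishes outside $B_{R+3}(y_i)$, so we extend it by zero.

Each fiber in $T_i$ lies in a single ball, so $\beta_i$ has degree zero on it. For all large $i$, including $i_0$, a meridian that is a section of $f_i$ follows the same closed chain of balls. The degree of $\beta_i$ on it is, up to sign, the sum of the $n_{ab}$ along this chain. This is the degree of $\alpha_{i_0}$ on a meridian, which is $\pm1$.

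**Step 6: a spanning surface.** Put
$$\tau=\min\{\epsilon/2,\,1/(10\Lambda)\},\qquad E_i=\bar B_\epsilon(y_i)\cup\beta_i^{-1}(0),\qquad\Omega_i=\{d(\cdot,E_i)>\tau\}.$$
On $\bar\Omega_i$, the lift of $\beta_i$ to $(0,1)$ is uniformly Lipschitz. Lemma 5, applied in $P_i$, gives a harmonic function $b_i:\Omega_i\to[0,1]$ with these boundary values. Extended by $\beta_i$, it is a continuous circle-valued map homotopic to $\beta_i$.

Outside $\Omega_i\cup\bar B_{3\epsilon/2}(y_i)$, the map $\beta_i$ is within $1/10$ of $0\in\mathbb R/\mathbb Z$. By Lemma 5, the set
$$A_i=\{1/4\le b_i\le3/4\}\setminus B_{2\epsilon}(y_i)$$
lies in $\Omega_i$ at a uniformly positive distance from $\partial\Omega_i$. It also lies in $B_{R+3}(y_i)$. Cover it by boundedly many small balls and apply Proposition 7. Outside a set of values of measure $o(1)$, Lemma 9 applies at all points of the corresponding level in $A_i$.

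We also need transversality along $T_i$. The curvature of $P_i$ is bounded there, and so is the second fundamental form of $T_i$. Hence $b_i|_{T_i}$ has uniformly bounded Hessian near $A_i$.

For fixed small $\eta$ and large $i$, the thin torus $T_i$ is covered by $C/\eta$ intrinsic $\eta$-balls. If one of them contains a point of $A_i$ with $|d(b_i|_{T_i})|\le\eta$, then $b_i$ oscillates by at most $C\eta^2$ on it. So the values at such points have measure at most $C\eta$. Fix $\eta$ with $C\eta<1/4$, and choose $t_i\in[1/4,3/4]$ outside both exceptional sets.

Let $\Sigma_i$ be the union of the components with nonempty boundary of $\{b_i=t_i\}\setminus V_i$. It is a compact orientable surface with boundary $\{b_i=t_i\}\cap T_i$.

The restriction of $b_i$ to a fiber meeting $\partial\Sigma_i$ has a critical point and bounded second derivative. So its derivative is $o(1)$. Since $|d(b_i|_{T_i})|>\eta$ on $\partial\Sigma_i$, the boundary curves make an angle $o(1)$ with the fibers. By Poincaré–Hopf, none of them bounds a disc in $T_i$.

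The circle-valued map $b_i$ has degree zero on each boundary curve. So each is homologous in $T_i$ to a fiber, up to sign. Their total intersection number with a meridian is $\pm1$. Hence their number is odd, and
$$\chi(\Sigma_i)\ \text{is odd.}\tag{4.3}$$

**Step 7: a line field on $\Sigma_i$.** At points of $T_i$, rescale $X_i$ by the length of the fiber. By the bounds in (F), the limit is $\mathbb R^2\times S^1$, and the fibers converge to the circle factor.

Now take any points $w_i\in\Sigma_i$. Lemma 9 gives a limit $\mathbb R\times S$, in which the level set converges to $\{0\}\times S$. Suppose $S$ is a torus. Then the whole component of the level set through $w_i$ lies at bounded rescaled distance from $w_i$. This component meets $T_i$, which contradicts the previous paragraph. So the limit is always $\mathbb R^2\times S^1$, with the circle tangent to the limit of $\Sigma_i$.

It follows that, for large $i$, each point of $\Sigma_i$ has exactly one shortest geodesic loop $\sigma:[0,l]\to X_i$, up to orientation, and this loop depends continuously on the point. The vectors $\sigma'(0)+\sigma'(l)$ span a continuous line field along $\Sigma_i$. Its angle with $T\Sigma_i$ tends to zero uniformly. On $\partial\Sigma_i$ it is almost tangent to the fibers, and hence to $\partial\Sigma_i$.

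Projecting to $T\Sigma_i$ gives a line field that is homotopic to one tangent to the boundary. Thus $\chi(\Sigma_i)=0$, contradicting (4.3). ∎

## 5. Proof of Theorem B

We first record a consequence of (CC).

> **(S)** Suppose an admissible sequence has uniformly bounded curvature on balls of radii tending to infinity, and converges to $\mathbb R^a\times W$. Then on each fixed ball there are maps $\Psi_i$ to $\mathbb R^a$, converging to the projection, with $\langle\nabla\Psi_i^\alpha,\nabla\Psi_i^\beta\rangle\to\delta_{\alpha\beta}$ and $\nabla^k\Psi_i\to0$ uniformly for every $k\ge2$.

Indeed, harmonic splitting maps satisfy the gradient and Hessian estimates on average, and elliptic estimates bound all their derivatives. Bishop–Gromov and interpolation then give (S). By the Ricci identity, $\mathrm{Rm}(\cdot,\cdot)\nabla\Psi_i^\alpha\to0$ with all derivatives.

**Proposition 11.** *If a bundle sequence has uniformly bounded curvature on $B_{R_i}(p_i)$, where $R_i\to\infty$, then $|\mathrm{Rm}|(p_i)\to0$.*

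*Proof.* Suppose $|\mathrm{Rm}|(p_i)\ge c>0$.

Assume first that the $X_i$ have bounded diameter. Then the limit of $P_i$ has a cocompact isometry group. By the Cheeger–Gromoll argument [NZ, §5.2], it is $\mathbb R^a\times W$ with $W$ compact. Growth gives $a\ge n-3$. By (S), the curvature tensors at $p_i$ converge to a Ricci-flat algebraic curvature tensor supported on a space of dimension at most three. Such a tensor is zero, a contradiction.

So we may assume $\sup d(x_i,\cdot)\to\infty$. Choose $L_i\to\infty$ so slowly that $L_i^{-1}P_i$ is still a bundle sequence whose bases have unbounded diameter. Let $y_i$ be the midpoint of a minimizing geodesic of length $2L_i$ from $x_i$. Put
$$\sigma_i=\sup\{r:|\mathrm{Rm}|\le r^{-2}\text{ on }\pi^{-1}B_r(y_i)\}.$$
For large $i$ we have $0<\sigma_i\le L_i$, and the maximum of $|\mathrm{Rm}|$ over $\pi^{-1}\bar B_{\sigma_i}(y_i)$ equals $\sigma_i^{-2}$.

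Apply Proposition 10 to $\sigma_i^{-1}P_i$, based over $y_i$. A derived sequence converges smoothly to a complete Ricci-flat manifold $M$, which is not flat. There are two cases.

If $L_i/\sigma_i$ is bounded, the smooth convergence bounds $\sigma_i^2|\mathrm{Rm}|(p_i)$. This is impossible, since $\sigma_i\to\infty$.

If $L_i/\sigma_i\to\infty$, the geodesics lift to the derived bases and converge to a line in their limit. This line lifts to a line in $M$, so $M=\mathbb R\times M'$. The Busemann function of the base line pulls back to a 1-Lipschitz function with unit slope along the lifted line. It is therefore the $\mathbb R$-coordinate, and so the limit group preserves that coordinate. Lemma 2 and Proposition 8 show that $M$ is flat, a contradiction. ∎

*Proof of Theorem B.* By passing to a closed connected subgroup of $N$ and discarding components of $\Phi$, we may assume $j+\dim N=n-3$.

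Suppose the theorem fails. Point-picking and rescaling give an admissible sequence of Einstein manifolds with
$$|\mathrm{Rm}|(p_i)=1,\qquad|\mathrm{Rm}|\le4\ \text{ on }B_{R_i}(p_i),\qquad R_i\to\infty.$$
The maps $\Phi_i$ are submetries on these balls, and we may take $\Phi_i(p_i)=0$. If $j=0$, this contradicts Proposition 11.

In general, the limit is $\mathbb R^j\times W$ and $\Phi_i$ converges to the projection. Fix a smooth radial function $\psi\ge0$ with small support and integral $1$, and put
$$\mathcal S\Phi(q)=\int_{T_qP_i}\Phi(\exp_q\xi)\,\psi(\xi)\,d\xi.$$
This operator commutes with isometries. It is uniformly bounded from $C^0$ to each $C^k$, because after pulling back by the exponential map it has a uniformly smooth kernel.

Let $\Psi_i$ be as in (S). Then $\mathcal S(\Phi_i-\Psi_i)\to0$ in every $C^k$. Also $\mathcal S\Psi_i-\Psi_i\to0$ in $C^0$, and hence in every $C^k$ by interpolation. So the $N_i$-invariant maps $\mathcal S\Phi_i$ satisfy the estimates of (S).

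Choose $R_i'\to\infty$ slowly. Let $P_i'$ be the component through $p_i$ of the level set of $\mathcal S\Phi_i$ in $N_iB_{R_i'}(p_i)$. It is an $N_i$-invariant submanifold of dimension $\dim N_i+3$. Its second fundamental form tends to zero with all derivatives. So do the components of $\mathrm{Rm}_{P_i}$ with a normal argument.

By the Gauss equation, $(P_i',p_i)$ is a bundle sequence with bounded curvature, and $|\mathrm{Rm}_{P_i'}|(p_i)\to1$. In dimension three this is impossible algebraically. In higher dimensions it contradicts Proposition 11. ∎

## 6. Proof of Theorem A

Let $C_B$ be the constant in Theorem B. We show that $C(n)=16C_B+1$ works. Otherwise there are counterexamples $(M_i,p_i)$ with fixed $v,k,\ell$ and $\delta_i\to0$. Put $m=n-k$ and $j=k-\ell$, so that $j+m\ge n-3$. Let $(P_i,\tilde p_i)$ be the universal cover of $B_2(p_i)$.

**Flags.** We follow [NZ, §4]. The group $\Gamma_{\delta_i}(p_i)$ is generated by finitely many elements that move $\tilde p_i$ by $O(\delta_i)$. By [KW] it has a nilpotent subgroup $H_i$ of bounded index and class. By Schreier's lemma, $H_i$ also has such generators. So does each lower central quotient of $H_i$, using iterated commutators.

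Adding these generators one at a time gives a subnormal series with cyclic quotients, at least $m$ of which are infinite. Thus $H_i$ has an $O(\delta_i)$-flag of length $m$ at $\tilde p_i$.

**The limit.** Let $\varphi_i$ be the lift of $2-d(p_i,\cdot)$. The conformal length metrics $\varphi_i^{-1}ds$ are complete and $H_i$-invariant. By Bishop–Gromov they are uniformly locally doubling. So $(P_i,H_i)$ subconverges equivariantly in these metrics to some $(P,G)$, with $G$ nilpotent.

The functions $\varphi_i$ converge to a positive function $\varphi$, and the original metrics converge locally. We now use their limit as the metric on $P$. By Lemmas 3 and 1, $G$ has growth $m$ at each point $q$, at scales below $\varphi(q)$.

Hypothesis (1) gives a $G$-invariant map $\Phi:P\to\mathbb R^j$ with $\Phi(B_r(q))=B_r(\Phi(q))$ for $r<\varphi(q)$. Together with (2), it also gives a compact set $K\subset P$, the limit of $\bar B_{3/2}(\tilde p_i)$, such that for all small $\eta$,
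$$K\text{ contains at least }cv\,\eta^{-k}\text{ points whose }G\text{-orbits are pairwise at least }\eta\text{ apart.}\tag{6.1}$$

**The covers do not collapse.** By (6.1) and growth, a fixed compact set contains $\eta$-separated sets of at least $c'v\,\eta^{-n}$ points. Let $\nu$ be a renormalized limit measure. By the doubling property, for a slightly larger compact set $K'$,
$$c''v\le\int_{K'}\frac{\eta^n}{\nu(B_\eta(q))}\,d\nu(q).$$
By Bishop–Gromov, the integrand is uniformly bounded and has a pointwise limit as $\eta\to0$.

If the sequence collapsed, then $\mathcal H^n(P)=0$. The density theorem for Hausdorff measure would then force this limit to vanish $\nu$-almost everywhere. Dominated convergence would contradict the inequality. So the sequence is noncollapsed.

By Lemma 6, $P$ is a smooth Einstein manifold and the convergence is smooth. In particular, $G$ is a Lie group acting properly on $P$.

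**Conclusion.** Lemma 2, applied in the conformal metrics, gives $h(G_0)\ge m$. By Lemma 4, $P/G_0$ is locally an Alexandrov space of dimension $n-\dim G_0$. By (6.1), this dimension is at least $k$. Therefore
$$m\le h(G_0)\le\dim G_0\le m.$$
So $G_0$ is a simply connected nilpotent group of dimension $m$.

Apply Theorem B to $G_0$ and $\Phi$ on the balls $B_{1/4}(q)$ with $\varphi(q)\ge1/2$. It gives $|\mathrm{Rm}|(q)\le16C_B$. By smooth convergence,
$$\sup_{B_{3/2}(p_i)}|\mathrm{Rm}|\le16C_B+1$$
for large $i$. This contradiction proves Theorem A. ∎
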